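\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idp}{\mathfrak{p}}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Class groups of exponent six and seven]{Imaginary quadratic fields with class groups of exponent six and seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are exactly $432$ imaginary quadratic fields with class group of exponent $6$. This completes the classification for every exponent $\leq 8$ other than $7$. A field of exponent $7$ other than the $33$ known ones must have class group $C_7^{11}$, $C_7^{12}$ or $C_7^{13}$, and its discriminant lies in one of three explicit intervals. We use the tables of Elsenhans, Kl\"uners and Nicolae and the recently proved Riemann hypothesis for Dirichlet $L$-functions.
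\end{abstract}

\maketitle

\section{Introduction}

For a fundamental discriminant $D<0$ we write $\Cl(D)$ for the class group of $K=\Q(\sqrt D)$, $h(D)$ for its order and $E(D)$ for its exponent. We denote by $\chi_D$ the Kronecker symbol and by $C_n$ the cyclic group of order $n$. Boyd and Kisilevsky \cite{BoKi} and Weinberger \cite{We} deduced from the extended Riemann hypothesis (ERH) that every exponent occurs only finitely often. For exponents up to $6$ an unconditional but ineffective proof of finiteness was completed by Heath-Brown \cite{HB}.

Explicit lists are due to Elsenhans, Kl\"uners and Nicolae. They proved the following two statements (\cite{EKN}, Theorems 1 and 2).
\begin{itemize}
\item[(A)] Exactly $1555$ fields satisfy $|D|\leq 3.1\cdot10^{20}$ and $E(D)\leq 8$. They are counted in Table~\ref{known}.
\item[(B)] If no $L(s,\chi_D)$ has a zero with $1-1/(4\log|D|)\leq s<1$, then there is no further field of exponent $2$, $4$ or $8$.
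\end{itemize}

\begin{table}[h]
\begin{tabular}{c|c|c}
$E(D)$ & Known fields & Largest $|D|$\\ \hline
1 & 9 & 163\\
2 & 56 & 5460\\
3 & 17 & 4027\\
4 & 203 & 435435\\
5 & 27 & 37363\\
6 & 432 & 5761140\\
7 & 33 & 118843\\
8 & 778 & 430950520
\end{tabular}
\smallskip
\caption{The fields found in \cite{EKN}\label{known}}
\end{table}

Under ERH they also settled the exponents $3$ and $5$, using the bound of Bach and Sorenson \cite{BaSo} for the least split prime. For the exponents $6$ and $7$ this bound leaves open the ranges
$$3.1\cdot10^{20}<|D|\leq 2.5\cdot 10^{25}\qquad\text{and}\qquad 3.1\cdot10^{20}<|D|\leq 3.9\cdot 10^{30},$$
respectively. Both ranges are still open, even under ERH, in the extension of the tables to non-maximal orders by Aiken, Ross, Shvydkoy and Xue (\cite{ARSX}, Theorem 1.3).

In November 2026 Alp\"oge, working with Claude, released a formally verified proof of the following statement. See Theorem 1.1 in each of the accounts by Banks \cite{Ban} and Liu \cite{Liu}.
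\begin{itemize}
\item[(C)] For every Dirichlet character $\chi$, all zeros of $L(s,\chi)$ with $0<\Re s<1$ have real part $1/2$.
\end{itemize}
This removes the hypotheses from the results of \cite{EKN}, but it leaves the two ranges above. In this note we close the first range and reduce the second.

\begin{theorem}\label{th1}
There are exactly $432$ imaginary quadratic fields with class group of exponent $6$, and the one with largest $|D|$ is $\Q(\sqrt{-5761140})$. Table~\ref{known} is complete for each of the exponents $1,2,3,4,5,6$ and $8$.
\end{theorem}

By \cite{ARSX}, Theorem 1.3(5) and Table A.6, it follows that exactly $1236$ imaginary quadratic orders have a class group of exponent $6$.

\begin{theorem}\label{th2}
Suppose that $E(D)\leq 8$ and that $K$ is not one of the $1555$ known fields. Then $|D|$ is a prime, and one of the following holds:
\begin{align*}
\Cl(D)&\cong C_7^{11}, & 1.1\cdot10^{21}&<|D|<3.6\cdot10^{21},\\
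\Cl(D)&\cong C_7^{12}, & 7.1\cdot10^{22}&<|D|<1.8\cdot10^{23},\\
\Cl(D)&\cong C_7^{13}, & 4.2\cdot10^{24}&<|D|<8.8\cdot10^{24}.
\end{align*}
In particular, {\rm(A)} remains true with $1.1\cdot10^{21}$ in place of $3.1\cdot 10^{20}$.
\end{theorem}

One expects that these three cases do not occur, so that there are exactly $1555$ fields with $E(D)\leq 8$. We have not been able to prove this.

Our proofs take (A), (B) and (C) as given and need no further search. We use (C) only for $\zeta(s)$ and for real characters. Since it is very recent, we point out that both theorems go beyond \cite{EKN} also when they are read as consequences of ERH.

The idea for exponent $6$ is the following. A missing field has no small split prime. Hence the small unramified primes $p\equiv 2\bmod 3$ split in the real field $\Q(\sqrt{-3D})$. By reflection and genus theory this field has about as much $6$-torsion in its class group as $K$, and a packing argument shows that there is not enough room for it. The combination of reflection with small split primes in an Arakelov class group is due to Ellenberg and Venkatesh \cite{EV}, who used it to bound $3$-torsion asymptotically. In Section~\ref{refl} we prove an explicit version for $6$-torsion. In Section~\ref{six} we show that it is strong enough for all $|D|>3.1\cdot10^{20}$. Section~\ref{seven} treats the exponent $7$.

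\section{Some analytic estimates}

From now on $D<-4$ is a fundamental discriminant and $\ell:=\log|D|$. We denote by $\gamma$ Euler's constant, by $\Lambda$ the von Mangoldt function, and by $\omega(n)$ the number of distinct primes dividing $n$. The first lemma is classical, see \cite{BoKi}, \cite{We}.

\begin{lemma}\label{split}
If $E(D)$ divides $c$ and $p$ splits in $K$, then $p^c\geq|D|/4$.
\end{lemma}

\begin{proof}
Let $\idp$ be a prime above $p$. A generator of $\idp^c$ is not rational, so its norm is at least $|D|/4$.
\end{proof}

We will use the following bounds of Rosser and Schoenfeld (\cite{RS}, Theorems 12, 18 and 20), in which $M_0$ is the Mertens constant. We have $\psi(t)<1.04\,t$ for $t>0$, and for $1<t\leq10^8$ we have
\begin{equation}\label{rs}
t-2.06\sqrt t<\sum_{p\leq t}\log p<t,\qquad
0<\sum_{p\leq t}\frac1p-\log\log t-M_0<\frac{2}{\sqrt t\log t}.
\end{equation}

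The next lemma bounds the least split prime. We insert a convolution square into Weil's explicit formula, as Belabas, Diaz y Diaz and Friedman \cite{BDF} did to find generators of class groups.

\begin{lemma}\label{weil}
Let $y\geq60$ and suppose that no prime $p<y^2$ splits in $K$. Then $y-2\log y<6\ell$. If all primes $p<y^2$ are inert, then
$$y-2\log y<\ell-0.8.$$
\end{lemma}

\begin{proof}
Put $A=\log y$. Let $\varphi(v)=\sinh(v/2)$ for $|v|\leq A$ and $\varphi(v)=0$ otherwise, and let $F(u)=\int_\R\varphi(v)\varphi(v-u)\,dv$. The function $F$ is even and vanishes for $|u|\geq2A$. We have
$$F(2v)=\sinh(A-v)-(A-v)\cosh v\qquad(0\leq v\leq A)$$
and $|F(u)|\leq F_0:=F(0)=\sinh A-A$. The Fourier transform of $F$ is non-negative. By (C), the sum over the zeros in the explicit formula for $\zeta_K$ (see \cite{Po}) is therefore non-negative, that is,
\begin{equation}\label{ef}
0\leq F_0\bigl(\ell-2\log(8\pi e^\gamma)\bigr)+4\int_0^\infty F(u)\cosh\frac u2\,du+J+W,
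\end{equation}
where
$$J=\int_0^\infty\frac{F_0-F(u)}{\sinh(u/2)}\,du,\qquad
W=-2\sum_{\idp}\sum_{k\geq1}\frac{\log N\idp}{(N\idp)^{k/2}}F(k\log N\idp).$$
Since $\int_\R\varphi(v)e^{\pm v/2}dv=\pm F_0$, the second term in \eqref{ef} equals $-2F_0^2$.

For $0<v\leq A$ we have
$$\frac{F_0-F(2v)}{\sinh v}=-F_0\tanh\frac v2+\cosh A-v\coth v.$$
Together with $\int_A^\infty dv/\sinh v=-\log\tanh(A/2)$ and $\coth v\geq1$ this gives
$$J\leq-2F_0\log\frac{\sinh A}{2}+2A\cosh A-A^2
\leq2F_0\log4+A^2+\frac{2A+2}{y}\leq3.5F_0 .$$
The last inequality holds at $y=60$, where $A<4.1$ and $F_0>25.8$. It persists for larger $y$, because $F_0/y$ increases and $A^2/y$ decreases.

Suppose first that all primes $p<y^2$ are inert. Then
$$W=-4\sum_{n<y}\frac{\Lambda(n)}nF(2\log n)
=2\sum_{n<y}\Lambda(n)\Bigl(\log\frac yn+\frac1y-\frac{y-\log(y/n)}{n^2}\Bigr).$$
From $\psi(t)<1.04t$ and $\sum_{n\leq5}\Lambda(n)/n^2>0.4$ we get
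$$W\leq2.08y+2.08-0.8(y-A)\leq3.2F_0,$$
where again it suffices to check $y=60$. As $2\log(8\pi e^\gamma)>7.6$, inequality \eqref{ef} yields
$$y-1/y-2\log y=2F_0\leq\ell-0.9.$$
This proves the second assertion.

If a prime $p$ is ramified instead of inert, then $W$ changes by at most
$$2F_0\frac{\log p}{\sqrt p-1}<5F_0\log p.$$
The sum of these changes is at most $5F_0\ell$, and the first assertion follows.
\end{proof}

We also need to approximate $\log L(1,\chi)$ by a short sum. The method is Littlewood's \cite{Li}, and explicit versions with similar weights can be found in \cite{IMS}, \cite{LLS}. For the rest of the paper we fix
$$x:=6400,\qquad g(t):=\frac1{t\log t},\qquad
S(f):=\sum_{2\leq n\leq x}\Lambda(n)f(n)\bigl(g(n)-g(x)\bigr).$$
The weights in $S(f)$ are non-negative, and $\log x=8.76405\ldots$

\begin{lemma}\label{euler}
We have $2.6336<S(1)<2.6339$. Every primitive real character $\chi$ of conductor $m\geq3$ satisfies
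$$|\log L(1,\chi)-S(\chi)|\leq\frac{\log m+13}{600}.$$
For $\chi=\chi_{-3}$ the left hand side is less than $0.001$.
\end{lemma}

\begin{proof}
Let $\chi(-1)=(-1)^a$ with $a\in\{0,1\}$, and let $Z=\sum_\rho|\rho|^{-2}$, summed over the non-trivial zeros of $L(s,\chi)$. The Hadamard product (\cite{Da}, Chapter 12) and (C) give
\begin{equation}\label{Z}
Z=\log\frac m\pi+\frac{\Gamma'}{\Gamma}\Bigl(\frac{1+a}2\Bigr)+2\frac{L'}L(1,\chi)
\leq\log m-1.72+2\frac{L'}L(1,\chi).
\end{equation}
Put $\psi(t,\chi)=\sum_{n\leq t}\Lambda(n)\chi(n)$. By \cite{Da}, Chapter 19, we have for non-integral $t\geq x$
$$\psi(t,\chi)=-\sum_\rho\frac{t^\rho}\rho+R(t),\qquad
R(t)=-b-(1-a)\log t+\sum_{k\geq1}\frac{t^{a-2k}}{2k-a}.$$
Here $b$ is the constant term of $L'/L$ at $s=0$. The functional equation shows that $-2b=Z+\log(m/\pi)-\gamma-a\log4$. Hence
$$|R(t)|\leq\tfrac12(Z+\log m)+\log t+2.$$
Put $M=\frac12(Z+\log m)+\log x+3$. Termwise integration gives
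\begin{align}
\Bigl|\int_x^\infty\psi(t,\chi)\frac{dt}{t^2}\Bigr|&\leq\frac Z{\sqrt x}+\frac Mx,\label{t1}\\
\Bigl|\int_x^\infty\psi(t,\chi)g'(t)\,dt\Bigr|&\leq\frac{Z}{\sqrt x\log x}\Bigl(1+\frac1{\log x}\Bigr)+\frac M{x\log x}.\label{t2}
\end{align}
For \eqref{t2} we have used $-g'(t)=\int_1^\infty\sigma t^{-\sigma-1}d\sigma$ and $|\sigma-\rho|\geq|\rho|$ for $\sigma\geq1$. By the explicit formula for $\zeta(s)$, both bounds also hold for $\psi(t)-t$ in place of $\psi(t,\chi)$, with $Z=2+\gamma-\log4\pi<0.047$ and $M=2$.

Partial summation and the theorems of Mertens give
\begin{align*}
S(1)&=\log\log x-\frac1{\log x}+\gamma+\int_x^\infty(\psi(t)-t)g'(t)\,dt,\\
\int_1^x\psi(t)\frac{dt}{t^2}&=\log x-\gamma-1-\int_x^\infty(\psi(t)-t)\frac{dt}{t^2}<7.19.
\end{align*}
In the first line the main term is $2.63377\ldots$ and the integral is less than $0.00012$ in absolute value. This proves the bounds for $S(1)$.

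Next, $-\frac{L'}L(1,\chi)=\int_1^\infty\psi(t,\chi)t^{-2}dt$ and $|\psi(t,\chi)|\leq\psi(t)$. So \eqref{Z} and \eqref{t1} imply
$$Z\leq\log m-1.72+14.38+\frac Z{40}+\frac{Z+\log m+24}{6400},$$
and hence $Z\leq1.026\log m+13$. Finally, $\log L(1,\chi)-S(\chi)=-\int_x^\infty\psi(t,\chi)g'(t)\,dt$. By \eqref{t2} its absolute value is at most
\begin{equation}\label{t3}
0.0016\,Z+0.00001\log m+0.00021,
\end{equation}
which is less than $(\log m+13)/600$.

For $\chi=\chi_{-3}$ we have $L(1,\chi)=\pi/\sqrt{27}$ and
$$L'(1,\chi)=\frac{\log2}2-\frac{\log4}4+\frac{\log5}5-\frac{\log7}7+\cdots<\frac{\log5}5.$$
Thus $Z<0.45$ by \eqref{Z}, and \eqref{t3} is less than $0.001$.
\end{proof}

\section{Using reflection}\label{refl}

Let $\Delta>0$ be a non-square discriminant, not necessarily fundamental. Let $\OO$ be the quadratic order of discriminant $\Delta$, let $\Cl^+(\Delta)$ be its narrow class group, and let $\varepsilon$ be its smallest totally positive unit $>1$. Dirichlet's class number formula (\cite{La}, Part Four) states that
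$$|\Cl^+(\Delta)|\log\varepsilon=\sqrt\Delta\,L(1,\chi_\Delta).$$
We put
$$B:=\Delta^{1/12},\qquad V:=\sum_n2^{\omega(n)}\log\frac Bn,$$
where $n$ runs over the integers $1\leq n<B$ all of whose prime factors satisfy $\chi_\Delta(p)=1$. For an abelian group $G$ we write $G[6]$ for its $6$-torsion subgroup. The following lemma is an explicit form of the argument in \cite{EV}. The group in its proof goes back to Lenstra \cite{Le}.

\begin{lemma}\label{pack}
We have $\;6\cdot|\Cl^+(\Delta)[6]|\cdot V\leq\sqrt\Delta\,L(1,\chi_\Delta)$.
\end{lemma}

\begin{proof}
Let $I$ be the group of invertible fractional ideals of $\OO$, and denote conjugation by a dash. Define
$$G=(I\times\R)\big/\{(\alpha\OO,\log(\alpha/\alpha')):\alpha\in\Q(\sqrt\Delta)\text{ totally positive}\}.$$
There is an exact sequence
$$0\to\R/(2\log\varepsilon)\Z\to G\to\Cl^+(\Delta)\to0.$$
So the Haar measure on $G$ induced by Lebesgue measure has total mass $2\sqrt\Delta L(1,\chi_\Delta)$. The circle is divisible, and therefore $|G[6]|=6\,|\Cl^+(\Delta)[6]|$.

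Each $n$ in the definition of $V$ is the norm of exactly $2^{\omega(n)}$ ideals $\ida$ that are not divisible by a rational prime. Let $X\subset I\times\R$ be the set of pairs $(\ida,t)$ with such an ideal $\ida$ and $|t|<\log(B/N\ida)$. It has measure $2V$. We claim that the map $X\to G$, $\xi\mapsto6\xi$, is injective.

Suppose that $(\ida,t)$ and $(\idb,u)$ have the same image. Since $\idb\idb'=(N\idb)\OO$, there is a totally positive $\alpha\in\OO$ with
$$(\ida\idb')^6=\alpha\OO,\qquad\log(\alpha/\alpha')=6(t-u).$$
Then $\alpha\alpha'=(N\ida\,N\idb)^6$, and
$$|\alpha-\alpha'|<\max(\alpha,\alpha')=(N\ida\,N\idb)^3e^{3|t-u|}<B^6=\sqrt\Delta.$$
But $\alpha-\alpha'\in\Z\sqrt\Delta$, so $\alpha=\alpha'$. This gives $t=u$ and $(\ida\idb')^6=(\ida'\idb)^6$. The ideals $\ida$ and $\idb$ are products of split primes coprime to the conductor, and neither contains two conjugate factors. Unique factorization now gives $\ida=\idb$, which proves the claim.

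It follows that $X$ embeds into $G$ and that its translates by the elements of $G[6]$ are disjoint. Comparing measures, we obtain the lemma.
\end{proof}

Let $d$ be the discriminant of $\Q(\sqrt{-3D})$. We choose $\Delta$ as follows.
\begin{align*}
&\text{Case I:}&&3\nmid D,&&d=3|D|,&&\Delta=9d=27|D|.\\
&\text{Case II:}&&3\mid D,&&d=|D|/3,&&\Delta=d.
\end{align*}
In both cases $\chi_\Delta=\chi_d$.

\begin{lemma}\label{mirror}
The quotient $|\Cl^+(\Delta)[6]|/|\Cl(D)[6]|$ is at least $2$ in Case {\rm I} and at least $1/6$ in Case {\rm II}.
\end{lemma}

\begin{proof}
By genus theory $\Cl(D)$ has $2$-rank $\omega(D)-1$. The group $\Cl^+(\Delta)$ maps onto $\Cl^+(d)$, whose $2$-rank $\omega(d)-1$ equals $\omega(D)$ in Case I and $\omega(D)-2$ in Case II.

Let $s$ be the $3$-rank of $\Cl(D)$. By Scholz's reflection theorem \cite{Sch} the $3$-rank of $\Cl^+(d)$ is at least $s-1$. This settles Case II.

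In Case I let $N_3(k)$ be the number of cubic fields of discriminant $k$, up to isomorphism. The Ohno--Nakagawa relation (\cite{Na}; see also \cite{CRT}, Theorem 1.1) gives
$$N_3(d)+N_3(9d)=N_3(D)=(3^s-1)/2.$$
The normal closure of a cubic field of discriminant $df^2$ is a cyclic cubic extension of $\Q(\sqrt d)$ inside the ring class field of conductor $f$, see \cite{Ha}. Hence $\Cl^+(9d)$ has at least $(3^s-1)/2$ subgroups of index $3$, and its $3$-rank is at least $s$.
\end{proof}

If $E(D)$ divides $6$, then $|\Cl(D)[6]|=h(D)=\sqrt{|D|}\,L(1,\chi_D)/\pi$. The last two lemmata then give
\begin{equation}\label{key}
V\leq\frac{\pi\sqrt{27}}{12}\,\frac{L(1,\chi_d)}{L(1,\chi_D)}\quad\text{in Case I},\qquad
V\leq\frac{\pi}{\sqrt3}\,\frac{L(1,\chi_d)}{L(1,\chi_D)}\quad\text{in Case II}.
\end{equation}

\section{Fields with exponent a divisor of six}\label{six}

In this section we suppose that $E(D)$ divides $6$ and that $|D|>3.1\cdot10^{20}$, and we derive a contradiction.

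By Lemma~\ref{split} no prime below $(|D|/4)^{1/6}>2000$ splits in $K$. If $\ell\geq80$, then $y=(|D|/4)^{1/12}$ exceeds $690$ and satisfies $y-2\log y>6\ell$. This contradicts Lemma~\ref{weil}. Thus
\begin{equation}\label{range}
47.18<\ell<80.
\end{equation}
In particular $B>67$ in Case I and $B>46$ in Case II. We put
$$P:=\begin{cases}\{2,5,11,17,23,29,41,47,53,59\}&\text{in Case I},\\
\{2,3,5,11,17,23,29\}&\text{in Case II},\end{cases}$$
and $Q:=\{p\in P:\chi_d(p)=1\}$. For a finite set $T$ of primes let
$$\Pi(T):=\prod_{p\in T}\frac{p+1}{p-1}.$$
Then $\Pi(P)>8.357$ in Case I and $\Pi(P)>14.2$ in Case II. We do not know the set $Q$, because we do not know which small primes divide $D$. However, it enters the next two lemmata through the same factor $\Pi(Q)$.

\begin{lemma}\label{upper}
We have $V\leq3.52\,e^{\ell/300}\,\Pi(Q)$ in Case {\rm I} and $V\leq3.11\,e^{\ell/300}\,\Pi(Q)$ in Case {\rm II}.
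\end{lemma}

\begin{proof}
Let $f=1-\chi_{-3}+\chi_D-\chi_d$. For $3\nmid n$ we have
$$f(n)=(1-\chi_{-3}(n))(1+\chi_D(n)).$$
In Case I the prime $3$ is inert in $K$, so $f(3^k)=1+(-1)^k$. In Case II we have $f(3^k)=1-\chi_d(3)^k$. Hence $f\geq0$ on all prime powers.

A prime $p\equiv2\bmod3$ that is inert in $K$ has $\chi_d(p)=1$. So every prime $p\neq3$ in $P\setminus Q$ divides $D$. It follows that $f(p^k)=1-(-1)^k$ for all $p\in P\setminus Q$, including $p=3$ if it belongs to this set. For these primes
$$\sum_{k\geq1}\frac{f(p^k)}{kp^k}=\log\frac{p+1}{p-1}.$$
In Case I the corresponding series for $p=3$ equals $\log(9/8)$. For each of these at most $11$ primes, the contribution of its powers to $S(f)$ falls short of the full series by at most
$$2g(x)\sum_{p^k\leq x}\log p+\sum_{p^k>x}\frac2{kp^k}\leq\frac4x,$$
where both sums are over $k$. Put $\kappa=8/9$ in Case I and $\kappa=1$ in Case II. We have shown that
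$$S(f)\geq\log\frac{\Pi(P)}{\kappa\,\Pi(Q)}-0.0069.$$

Now $S(\chi_d)-S(\chi_D)=S(1)-S(\chi_{-3})-S(f)$ and $d\leq3|D|$. By Lemma~\ref{euler},
\begin{align*}
\log\frac{L(1,\chi_d)}{L(1,\chi_D)}
&\leq2.6339-\log\frac\pi{\sqrt{27}}+0.001-S(f)+\frac{2\ell+\log3+26}{600}\\
&\leq2.687+\frac\ell{300}+\log\frac{\sqrt{27}\,\kappa\,\Pi(Q)}{\pi\,\Pi(P)}.
\end{align*}
We insert this into \eqref{key} and use $e^{2.687}<14.69$. The result is
$$V\leq\frac{14.69\,\mu}{\Pi(P)}\,e^{\ell/300}\,\Pi(Q),$$
with $\mu=2$ in Case I and $\mu=3$ in Case II. This gives the assertion.
\end{proof}

\begin{lemma}\label{lower}
We have $V\geq\Pi(Q)\log B$.
\end{lemma}

\begin{proof}
For $n<B$ put $v(n)=2^{\omega(n)}(1-\log n/\log B)$. This number is positive and increases with $B$. It suffices to show that the sum of $v(n)$ over the integers $n<B$ composed of primes in $Q$ is at least $\Pi(Q)$.

For an odd prime $p\in P$ let
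$$c(p)=\frac2{p-1}\,\Pi(\{p'\in P:p'>p\}).$$
Let $Q'=Q\setminus\{2\}$. Multiplying out the factors of $\Pi(Q')$ one at a time, starting with the largest prime, we get
$$\Pi(Q')\leq1+\sum_{p\in Q'}c(p).$$
Table~\ref{weights}, computed with $B=67$ in Case I and $B=46$ in Case II, shows that $v(p)\geq c(p)$ for $p\geq5$. In Case II we also have
$$v(3)+v(9)+v(27)>2.55>2.37>c(3).$$
Since $v(1)=1$, the odd $n$ contribute at least $\Pi(Q')$. This proves the lemma if $2\notin Q$.

\begin{table}[h]
\begin{tabular}{cc|ccccccccc}
Case&$p$&5&11&17&23&29&41&47&53&59\\ \hline
I&$v(p)\geq$&1.23&0.85&0.65&0.50&0.39&0.23&0.16&0.11&0.06\\
 &$c(p)\leq$&0.93&0.31&0.18&0.12&0.09&0.06&0.05&0.04&0.04\\ \hline
II&$v(p)\geq$&1.15&0.74&0.51&0.36&0.24\\
 &$c(p)\leq$&0.79&0.27&0.15&0.10&0.08
\end{tabular}
\smallskip
\caption{The weights in the proof of Lemma~\ref{lower}\label{weights}}
\end{table}

If $2\in Q$, then $\Pi(Q)=3\Pi(Q')$, and we must show that the even $n$ contribute at least $2\Pi(Q')$. For $B\geq46$ we have
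$$\sum_{k=1}^5v(2^k)>4.5,\qquad v(10)>1.5,\qquad v(6)+v(12)+v(18)>4.5.$$
Moreover $\Pi(P\setminus\{2,3,5\})$ is less than $1.86$ in Case I and less than $1.58$ in Case II, and $3\in Q$ is possible only in Case II. According as $Q\cap\{3,5\}$ equals $\emptyset$, $\{5\}$, $\{3\}$ or $\{3,5\}$, the even $n$ thus contribute at least $4.5$, $6$, $9$ or $10.5$, while $2\Pi(Q')$ is at most $3.72$, $5.58$, $6.32$ or $9.48$.
\end{proof}

\begin{theorem}\label{th3}
No imaginary quadratic field with $|D|>3.1\cdot10^{20}$ has a class group of exponent dividing $6$.
\end{theorem}

\begin{proof}
For such a field Lemmata \ref{upper} and \ref{lower} give
$$\frac{\ell+\log27}{12}\leq3.52\,e^{\ell/300}\quad\text{in Case I},\qquad
\frac{\ell-\log3}{12}\leq3.11\,e^{\ell/300}\quad\text{in Case II}.$$
At $\ell=47.18$ the left hand sides exceed $4.20$ and $3.83$, and the right hand sides are less than $4.13$ and $3.65$. At $\ell=80$ both left hand sides exceed $6$ and both right hand sides are less than $5$. The left hand sides are linear in $\ell$ and the right hand sides are convex. So both inequalities fail on the whole interval \eqref{range}.
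\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By (A) it suffices to exclude $|D|>3.1\cdot10^{20}$. Theorem~\ref{th3} does this for the exponents $1,2,3,6$. Statements (B) and (C) do it for the exponents $4$ and $8$.

The exponent $5$ is treated under ERH in \cite{EKN}, and it also follows at once from Lemma~\ref{weil}. Indeed, in this case $h(D)$ is odd, so $|D|$ is a prime. By Lemma~\ref{split} all primes below $y^2$ are inert, where $y=(|D|/4)^{1/10}>97$. Lemma~\ref{weil} then gives $y<12\log y+0.59$, which is false.
\end{proof}

\section{Fields with exponent seven}\label{seven}

Here we use that the class number is a power of $7$. The absence of small split primes determines $L(1,\chi_D)$ up to a factor much smaller than $7$, and this confines $|D|$ to separate intervals.

\begin{lemma}\label{window}
Let $|D|>3.1\cdot10^{20}$ and $\Cl(D)\cong C_7^r$. Let $690\leq z\leq6000$ and $z<(|D|/4)^{1/7}$, and put
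$$U(z):=2\Bigl(\log\frac{\log x}{\log z}+0.00286-\frac{6235-z}{56090}\Bigr).$$
Then
$$\frac{300}{301}\bigl(2r\log7+6.516-2U(z)\bigr)\leq\ell\leq\frac{300}{299}\bigl(2r\log7+6.637\bigr).$$
\end{lemma}

\begin{proof}
The class number is odd, so $|D|$ is a prime. Hence $\chi_D(p)=\pm1$ for all $p\leq x$, and $\chi_D(p)=-1$ for $p\leq z$ by Lemma~\ref{split}. Let $\lambda$ be the Liouville function. Since $z^2>x$, we get from \eqref{rs} that
$$0\leq S(\chi_D)-S(\lambda)\leq2\sum_{z<p\leq x}\Bigl(\frac1p-g(x)\log p\Bigr)\leq U(z).$$
Only squares contribute to $S(1)+S(\lambda)$, so
$$S(1)+S(\lambda)=\log\zeta(2)-\sum_{n>80}\frac{\Lambda(n)}{n^2\log n}-2\psi(80)g(x).$$
Here $\log\zeta(2)=0.49770\ldots$, and the two subtracted terms are positive and less than $1/80$ and $0.003$, respectively. With Lemma~\ref{euler} we obtain $-2.152<S(\lambda)<-2.135$, and then
$$-2.152-\frac{\ell+13}{600}\leq\log L(1,\chi_D)\leq-2.135+U(z)+\frac{\ell+13}{600}.$$
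The assertion follows on inserting this into the class number formula
\[\ell=2r\log7+2\log\pi-2\log L(1,\chi_D).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By (A) and Theorem~\ref{th1} we have $|D|>3.1\cdot10^{20}$ and $\Cl(D)\cong C_7^r$ for some $r$. In particular $|D|$ is a prime.

Put $y=(|D|/4)^{1/14}$. By Lemma~\ref{split} all primes below $y^2$ are inert. If $y\geq68.2$, then Lemma~\ref{weil} gives $y<16\log y+0.59$, which is false. Hence $y<68.2$ and
\begin{equation}\label{top}
\ell<60.51.
\end{equation}

We have $(|D|/4)^{1/7}>690$, so Lemma~\ref{window} applies with $z=690$. For $r\leq10$ it gives $\ell<45.8$, which is too small. Thus $r\geq11$. Since $U(690)<0.395$, the lemma gives the lower bounds in the second column of Table~\ref{steps}. These show that the values of $z$ in the third column are less than $(|D|/4)^{1/7}$. A second application of the lemma gives the last two columns.

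\begin{table}[h]
\begin{tabular}{c|c|c|c|c|c}
$r$&$\ell\geq$ (first step)&$z$&$U(z)\leq$&$\ell\geq$&$\ell\leq$\\ \hline
$11$&48.37&820&0.347&48.47&49.62\\
$12$&52.25&1430&0.210&52.62&53.52\\
$13$&56.13&2490&0.101&56.71&57.43\\
$\geq14$&60.01&4330&0.030&60.73&
\end{tabular}
\smallskip
\caption{Bounds for $\ell=\log|D|$ when $\Cl(D)\cong C_7^r$\label{steps}}
\end{table}

The last row contradicts \eqref{top}. The other three rows give the intervals stated in the theorem.
\end{proof}

\begin{remark}
What remains of the exponent $7$ is a finite search. A missing field has $\ell\leq57.43$, so by Lemma~\ref{weil} with $y=65$ its least split prime satisfies $820<p<4225$. The field is then of the form $\Q(\sqrt{u^2-4p^7})$ with an integer $0<u<2p^{7/2}$. One could enumerate these fields as in \cite{EKN}, Section 6, and discard those with a smaller split prime. We have not carried out this computation.
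\end{remark}

\end{document}
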